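\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ad}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\pP}{\mathfrak p}
\newcommand{\qQ}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\tG}{\widetilde\Gamma}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ram}{Ram}

\begin{document}

\title[The fixed curve of an involution of second kind]{Involutions of second kind on Shimura surfaces: the optimal bound for the genus of the fixed curve}
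\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth quaternionic Shimura surface with an involution of second kind, whose fixed curve has arithmetic genus $g$. D\v{z}ambi\'c and Roulleau proved that $g\le p_g(X)$, and that the quotient is of general type if $g=p_g(X)\le 8$. For congruence groups over fields of given degree we prove $g=O(p_g(X)^{2/3+\eps})$, and we show that this bound is optimal. For arbitrary lattices we obtain $g=o(p_g(X))$, so the quotient is of general type with finitely many exceptions. We also construct surfaces with $g=p_g(X)>8$, and fixed curves with arbitrarily many components.
\end{abstract}

\maketitle

\section{Introduction}

Surfaces of general type with $p_g=0$ are far from being classified (see \cite{BCP}). Those with finite fundamental group have received much attention lately, for instance in \cite{BR,Sz}. One construction, due to D\v{z}ambi\'c and Roulleau \cite{DR}, starts from a smooth Shimura surface $X=\Gamma\backslash\HH\times\HH$. Here $\Gamma$ is a torsion-free cocompact lattice coming from a quaternion algebra $A$ over a totally real field $k$. Suppose that the exchange of the two factors induces an involution $\sigma$ of $X$, called an involution of second kind. Let $C$ be its fixed curve, $g$ the arithmetic genus of $C$, and $Z=X/\sigma$. The main theorem of \cite{DR} states that $Z$ is smooth with finite fundamental group and that
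\[
2\le g\le p_g(X).
\]
Equality on the right means $p_g(Z)=0$, and if $g=p_g(X)\le8$ then $Z$ is of general type with $c_1^2=9-p_g(X)$.

In this paper we find the true order of magnitude of the upper bound.

\begin{thm}\label{main}
For every $n\ge1$ and $\eps>0$ there is an effectively computable constant $c(n,\eps)$ with the following property. If $X$ is a smooth Shimura surface with an involution of second kind, defined by a congruence group over a field $k$ of degree $2n$, then
\[
g\le c(n,\eps)\,p_g(X)^{2/3+\eps}.
\]
\end{thm}

The constant is uniform in the field, the algebra and the level. The exponent cannot be lowered, and neither $\eps$ nor the dependence on $n$ can be removed:

\begin{thm}\label{sharp}
\textup{(1)} For every $A$ with an involution of second kind there is a sequence of smooth Shimura surfaces, defined by invariant congruence groups in $A$, along which both $g/p_g(X)^{2/3}$ and the number of components of $C$ tend to infinity.

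\textup{(2)} There are $\delta>0$ and such surfaces over fields of unbounded degree with $p_g(X)\to\infty$ and $g\ge p_g(X)^{2/3+\delta}$.
\end{thm}

In particular Conjecture 12 of \cite{DR}, which predicts that $C$ is irreducible, is false.

According to Serre's conjecture, every lattice considered here should be a congruence group. Without this hypothesis, and without fixing the degree, we prove:

\begin{thm}\label{all}
Among all smooth Shimura surfaces with an involution of second kind, $g/p_g(X)\to0$ and $c_1^2(Z)/\chi(\OO_Z)\to8$ as $p_g(X)\to\infty$. Apart from finitely many pairs $(X,\sigma)$, the surface $Z$ is of general type and $g<p_g(X)$.
\end{thm}

Thus the construction yields only finitely many surfaces with $p_g=0$. It does go beyond the range $p_g(X)\le8$:

\begin{thm}\label{examples}
For $m=2,3,4,7,8,9,16$ there is a smooth Shimura surface with an involution of second kind such that $g=p_g(X)=m$ and $Z$ is of general type, with $q=p_g=0$ and $c_1^2=9-m$. For $m=16$ the minimal model of $Z$ has $c_1^2=3$ and an \'etale cover of degree $11$.
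\end{thm}

We have not been able to decide whether $Z$ is always of general type, or whether $g=p_g(X)=5$ or $6$ occurs. The example with $p_g(X)=5$ in \cite{DR} turns out to have $g=3$, see Remark \ref{correction}.

Fixed curves and Kodaira dimensions of symmetric Hilbert modular surfaces have been studied since Hirzebruch, see \cite{vdG}. In the compact case, \cite{DE} treats the Kodaira dimension for maximal orders over real quadratic fields, without the involution. For congruence subgroups of one fixed lattice, fixed point estimates with an unspecified power saving are proved in \cite{ABB}. We know of no earlier determination of the exponent for $g$. The new ingredient is Proposition \ref{local}, which says that a set of $p$-adic reflections of measure $\rho$ generates a group of measure at least about $\rho^3$. Theorem \ref{all} is softer. It combines a tube estimate with Benjamini--Schramm convergence, which comes from \cite{Le} and, for non-congruence groups, from the recent preprint \cite{MY}.

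Section \ref{s2} describes the fixed curve by means of a quadric. Theorem \ref{main} is proved in Section \ref{s3}. Section \ref{s4} deals with arbitrary lattices and with the minimal model of $Z$. Section \ref{s5} contains the examples proving Theorems \ref{sharp} and \ref{examples}.

\section{Involutions of second kind and their fixed curve}\label{s2}

\subsection{Quaternionic Shimura surfaces and their quotients}
Let $k/\ell$ be a quadratic extension of totally real fields, with $n=[\ell:\QQ]$ and discriminants $d_k,d_\ell$. Let $A'$ be a quaternion algebra over $\ell$, split at exactly one real place, such that $A=A'\otimes_\ell k$ is a division algebra. The Galois group of $k/\ell$ induces an involution of second kind $a\mapsto\bar a$ of $A$, and all the involutions of \cite{DR} are of this form. We write $a^*$ for the canonical anti-involution. Standard facts on quaternion algebras, such as strong approximation and the norm theorem, can be found in \cite{Vo}.

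The group $A^+$ of elements of totally positive reduced norm acts on $\HH\times\HH$ by $\gamma(z,w)=(\gamma z,\bar\gamma w)$. Let $\Gamma\subset A^+/k^\times$ be torsion-free, stable under the involution, and commensurable with $\OO^1/\pm1$ for a maximal order $\OO$. It is a \emph{congruence group} if it contains the image of a principal congruence subgroup of $\OO^1$. We do not assume $\Gamma\subset\OO^1/\pm1$.

The preimage of $C$ in $\HH\times\HH$ is the disjoint union of the \emph{mirrors}
\[
\Delta_\lambda=\{(\lambda w,w): w\in\HH\},\qquad \lambda\in\Gamma,\quad\lambda\bar\lambda=1,
\]
and $\gamma\Delta_\lambda=\Delta_{\gamma\lambda\bar\gamma^{-1}}$. With curvature $-1$ on $\HH$ and on $C$, put
\[
\chi=1+p_g(X)=\frac{\vol X}{16\pi^2},\qquad h=g-1=\frac{\area C}{4\pi}.
\]

\begin{prop}[{\cite[Proposition 13]{DR}}]\label{inv}
We have $q(Z)=0$, $K_Z^2=4\chi-5h$ and $\chi(\OO_Z)=(\chi-h)/2$. In particular $\chi-h$ is even and at least $2$. If $K_Z^2>0$, then $Z$ is of general type.
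\end{prop}

The group $\pi_1(Z)$ is the quotient of $\Gamma$ by the normal subgroup generated by the elements $\lambda$ above \cite[Lemma 16]{DR}. It is finite, by Margulis' normal subgroup theorem.

For maximal orders $\OO\subset A$ and $\OO'\subset A'$, Shimizu's formula gives the covolumes, normalized in the same way:
\begin{equation}\label{shimizu}
\chi(\OO^1)=\frac{\zeta_k(-1)}{2^{2n-1}}\prod_{\pP\in\Ram_f A}(N\pP-1),\qquad
h(\OO'^1)=\frac{|\zeta_\ell(-1)|}{2^{n-1}}\prod_{\cP\in\Ram_f A'}(N\cP-1).
\end{equation}
Here $\Ram_f$ is the set of ramified primes, and $\zeta_k(-1)=(2\pi^2)^{-2n}d_k^{3/2}\zeta_k(2)$.

\subsection{The quadric attached to the involution}
The $\ell$-vector space
\[
V=\{x\in A:\bar x=x^*\}
\]
has dimension $4$. It carries the quadratic form $\Nrd$, with bilinear form $(x,y)=\Trd(xy^*)$. Let $G$ be the norm one group of $A$, viewed as an algebraic group over $\ell$, and let $Y=V\cap G$ be the quadric $\Nrd x=1$. The group $G$ acts on $Y$ by $\gamma\cdot x=\gamma x\bar\gamma^{-1}$.

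The action of $G(\ell)$ on $Y(\ell)$ is transitive. Indeed $x=u\bar u^{-1}$ with $u=1+x$, or with $u\in k$, $\bar u=-u$ if $x=-1$. The norm of $u$ lies in $\ell$ and is positive at the real places where $A'$ ramifies. So we can make it $1$ by multiplying $u$ on the right by an element of $A'$.

Let $\Delta_\lambda$ be a mirror. A representative $x\in A$ of $\lambda$ satisfies $\bar x=cx^*$ with $c\in k$ and $c\bar c=1$. By Hilbert 90 we may choose $x\in V$, uniquely up to $\ell^\times$. We call $\Nrd x\in\ell^\times/\ell^{\times2}$ the \emph{type} of the mirror.

Let $\tG$ be the preimage of $\Gamma$ in $G(\ell)$, and put $\Gamma^1=\tG/\pm1$ and $J=[\Gamma:\Gamma^1]$. The surface $X^1=\Gamma^1\backslash\HH\times\HH$ has normalized volume $\chi^1=J\chi$. The group $\Gamma^1$ preserves types. If $4\pi h_a$ is the area of the image in $X^1$ of the mirrors of type $a$, then
\begin{equation}\label{types}
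Jh=\sum_a h_a.
\end{equation}
The mirrors of type $1$ are the $\Delta_x$ with $x\in Y(\ell)\cap\tG$.

\begin{rem}\label{normalize}
Let $x_0\in V$ define a mirror of type $a$. Replace the coordinate $w$ by $x_0w$, and the involution by $y\mapsto x_0\bar yx_0^{-1}$. This does not change $\Gamma$, $X$ or $\sigma$, and it replaces $V$ by $Vx_0^{-1}$. The given mirror becomes the diagonal, and type $a$ becomes type $1$.
\end{rem}

\subsection{The mass formula}
Let $v$ be a place of $\ell$. We give $\ell_v$ the Lebesgue measure if $v$ is real, and otherwise the Haar measure for which the integers have measure $1$. For $u=(u_1,\dots,u_4)\in V_v^4$ put
\[
\|u\|_v=\bigl|\det\bigl((u_i,u_j)\bigr)\bigr|_v^{1/2}.
\]
We define invariant measures, all denoted by $\nu$. On $Y(\ell_v)$, a basis $\xi_1,\xi_2,\xi_3$ of the tangent space $x^\perp$ has volume $\|x,\xi_1,\xi_2,\xi_3\|_v$. The Lie algebra of $G$, which consists of the elements of $A$ of trace zero, is identified with $\Lambda^2V$ by
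\[
u\wedge u'=\tfrac12(u^*u'-u'^*u).
\]
On $G(\ell_v)$, the basis $(u_i\wedge u_j)_{i<j}$ has volume $\|u\|_v^3$.

Let $K$ be the closure of $\tG$ in $G(\Ad_f)$, where $\Ad_f$ is the ring of finite adeles of $\ell$. It is a compact open subgroup. If $\Gamma$ is a congruence group, then $\tG=G(\ell)\cap K$. The next lemma is a form of Siegel's mass formula, and the proof is Weil's \cite{We}.

\begin{lem}\label{mass}
Let $\Gamma$ be a congruence group and $R=K\cap Y(\Ad_f)$. There are $\alpha,\beta>0$, depending only on $n$, such that
\[
\chi^1=\alpha\,d_\ell^3/\nu(K),\qquad h_1\le\beta\,d_\ell^{-3/2}\,\nu(R)\,\chi^1 .
\]
\end{lem}

\begin{proof}
Our local measures differ from those defined by $\ell$-rational invariant volume forms by a fixed power of $|\operatorname{disc}V|_v$, and these factors have product $1$. The Tamagawa number of $G$ is $1$, so $G(\ell)\backslash G(\Ad)$ has measure $d_\ell^3$. Strong approximation now gives the first formula. The constant depends only on $n$, because the same is true of $A\otimes_\QQ\RR$ with its involution.

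The stabilizer $H$ of a point $x\in Y(\ell)\cap K$ is the norm one group of a quaternion algebra isomorphic to $A'$. Give it the measure compatible with $Y=G/H$. By the same argument the area of $(\tG\cap H)\backslash\Delta_x$ is, up to a factor depending only on $n$,
\[
d_\ell^{3/2}/\nu(K\cap H(\Ad_f))=d_\ell^{3/2}\,\nu(K\cdot x)/\nu(K).
\]
Suppose that $\gamma\cdot x=\kappa\cdot x$ with $\gamma\in G(\ell)$ and $\kappa\in K$. Strong approximation for $H$ lets us modify $\gamma$ so that $\gamma\in K$. Hence distinct $\tG$-orbits in $Y(\ell)\cap K$ lie in distinct $K$-orbits in $R$. Summing over the orbits gives the inequality.
\end{proof}

\section{The genus of the fixed curve for congruence groups}\label{s3}

\subsection{Products of three reflections}
If $x,y,z\in R$, then $xy^{-1}z\in K$. To compare measures, we complete the map $Y^3\to G$ to a generically finite one. The resulting change of variables is in the spirit of the Blaschke--Petkantschin formula, as used by Drury \cite{Dr}.

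Fix any basis of $V_v$ and write $x_1,\dots,x_4$ for the coordinates of $x$. Let $[x,y,z]$ be the determinant formed by the first three coordinates of $x,y,z$, and let $[y,z]=y_1z_2-y_2z_1$.

\begin{lem}\label{jac}
At a point where $x,y,z$ are linearly independent and $x_3y_2\neq0$, the map
\[
\Psi:Y(\ell_v)^3\dashrightarrow G(\ell_v)\times\ell_v^3,\qquad
(x,y,z)\mapsto\Bigl(xy^{-1}z,\ \frac{x_1}{x_3},\ \frac{x_2}{x_3},\ \frac{y_1}{y_2}\Bigr)
\]
has Jacobian $\bigl|[x,y,z]\,[y,z]\,x_3^{-3}y_2^{-2}\bigr|_v$.
\end{lem}

\begin{proof}
The map $u\mapsto u'=yu^*y=(y,u)y-u$ is an isometry of $V_v$. Complete $(e_1,e_2,e_3)=(x,y,z')$ to a basis $e$ of $V_v$. For a tangent vector $(\xi,\eta,\zeta)$ at $(x,y,z)$, write $\xi=\sum a_ie_i$, $\eta=\sum b_ie_i$ and $\zeta'=\sum c_ie_i$. Then
\[
a_2,a_3,a_4,\quad b_1,b_3,b_4,\quad c_1,c_2,c_4
\]
are coordinates on the tangent space, in which the measure is $\|e\|_v^3$ times the standard one.

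Multiply the derivative of $xy^*z$ by $x^*$ on the left and by $z^*y$ on the right. These translations preserve the Haar measure, and the result is
\[
x^*\xi+\eta^*y+y^*\zeta z^*y=e_1\wedge\xi-e_2\wedge\eta-e_3\wedge\zeta'.
\]
Its coordinates in the basis $(e_i\wedge e_j)$, which also has volume $\|e\|_v^3$, are
\[
a_2+b_1,\quad a_3+c_1,\quad c_2-b_3,\quad a_4,\quad -b_4,\quad -c_4 .
\]
Together with $a_2,a_3,b_3$, these six forms give a change of coordinates of determinant $\pm1$. Modulo the six forms,
\[
d(x_1/x_3)\wedge d(x_2/x_3)=\pm[x,y,z']\,x_3^{-3}\,a_2\wedge a_3 .
\]
Modulo $a_2$ and $a_3$ as well, $b_1$ and $b_4$ vanish, so $d(y_1/y_2)=\pm[y,z']\,y_2^{-2}\,b_3$. Since $z'\equiv-z$ modulo $y$, the lemma follows.
\end{proof}

\begin{prop}\label{local}
For every $\eps>0$ there is a constant $c_\eps$ with the following property. Let $S$ be a finite set of finite places of $\ell$ and $F=\prod_{v\in S}\ell_v$. Let $K_S$ be a compact open subgroup of $G(F)$ and $R_S=K_S\cap Y(F)$. Then
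\[
\nu(R_S)^{3+\eps}\le c_\eps^{|S|}\,\nu(K_S).
\]
\end{prop}

\begin{proof}
The idea is to apply Lemma \ref{jac} in a basis chosen at random in $R_S$. Write $|\cdot|$ and $\|\cdot\|$ for the products of the local quantities over $v\in S$. Choose $0<s<1/6$ with $6s/(1-6s)=\eps$. Below, $c$ denotes constants depending only on $s$. For $t\in F^\times$ put
\[
\psi(t)=\prod_{v\in S}\min(|t|_v,|t|_v^{-1})^s,\qquad\text{so that}\qquad
\int_F\psi(t)\frac{dt}{|t|}\le\Bigl(\frac{1+2^{-s}}{1-2^{-s}}\Bigr)^{|S|}.
\]

Let $x,y,z,w_1,\dots,w_4$ be independent random points, uniformly distributed in the non-empty compact open set $R_S$, and put $w=(w_1,\dots,w_4)$. The inner product of two points of $R_S$ is the reduced trace of an element of the compact group $K_S$, hence integral. Therefore $\|u\|_v\le1$ for all $u\in R_S^4$ and $v\in S$. The expectation
\[
D=-\mathbb E\log\|w\|\ge0
\]
is finite, since $\log|f|_v$ is locally integrable for any non-zero regular function $f$ on $Y^4$.

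Almost surely $w$ is a basis of $V\otimes F$, and we take coordinates in this basis. By Cramer's rule, each of $|x_i|_v$, $|y_i|_v$, $|[y,z]|_v$ and $|[x,y,z]|_v$ equals $\|u\|_v/\|w\|_v$, where $u$ consists of four of our seven random points. Since $u$ and $w$ have the same distribution,
\begin{equation}\label{zero}
\mathbb E\log|x_i|=\mathbb E\log|y_i|=\mathbb E\log|[y,z]|=\mathbb E\log|[x,y,z]|=0 .
\end{equation}
If $t=x_i/x_j$ or $t=y_i/y_j$, then $|t|_v=\|u\|_v/\|\tilde u\|_v$ for two such quadruples. Both norms are at most $1$, so $\psi(t)\ge(\|u\|\,\|\tilde u\|)^s$ and
\begin{equation}\label{psi}
\mathbb E\log\psi(t)\ge-2sD .
\end{equation}

For fixed $w$, the map $x\mapsto(x_1/x_4,x_2/x_4,x_3/x_4)$ on $Y(F)$ has Jacobian $|x_4|^{-4}\|w\|^{-1}$, and its fibres have at most $2^{|S|}$ points. Hence
\[
\int_{R_S}\frac{\psi(x_1/x_4)\,\psi(x_2/x_4)\,\psi(x_3/x_4)}{|x_1x_2x_3x_4|\,\|w\|}\,d\nu\le e^{c|S|}.
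\]
Take logarithms, apply Jensen's inequality, and average over $w$. By \eqref{zero} and \eqref{psi},
\begin{equation}\label{first}
\log\nu(R_S)+(1-6s)D\le c|S| .
\end{equation}

At each place, B\'ezout's theorem bounds the fibres of $\Psi$ on its \'etale locus by an absolute constant. Since $\Psi$ maps $R_S^3$ into $K_S\times F^3$, Lemma \ref{jac} gives
\[
\int_{R_S^3}\frac{|[x,y,z]|\,|[y,z]|}{|x_1x_2x_3y_1y_2|}\,
\psi(x_1/x_3)\,\psi(x_2/x_3)\,\psi(y_1/y_2)\,d\nu\le e^{c|S|}\,\nu(K_S).
\]
The same use of Jensen's inequality yields
\begin{equation}\label{second}
3\log\nu(R_S)-6sD\le\log\nu(K_S)+c|S| .
\end{equation}
Adding $\eps$ times \eqref{first} to \eqref{second} eliminates $D$ and proves the proposition.
\end{proof}

\subsection{The bad primes}
From here to the end of the section, $\Gamma$ is a congruence group, and the constants implied by $\ll$ depend only on $n$ and $\eps$.

Since $K$ is compact, $\tG$ lies in a maximal order $\OO$. Let $I=[\OO^1:\tG]=[\widehat\OO^1:K]$. Call a rational prime $p$ \emph{bad} if it divides $2d_k$, if it lies under a prime of $\Ram_fA$, or if $K$ does not contain $(\OO\otimes\ZZ_p)^1$. Let $P$ be the product of the bad primes and $S$ the set of places of $\ell$ above them. Then
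\[
K=K_S\times\prod_{v\notin S}\OO_v^1 .
\]
The first assertion below compares level and index, as in \cite{Lu}.

\begin{lem}\label{bad}
We have $P\ll(\chi^1)^2$, $\ 2^{|S|}\ll(\chi^1)^\eps$ and $\chi^1\ll\chi^2$. The number $N$ of types of mirrors satisfies $N\ll d_\ell^{1/2}(\chi^1)^\eps$.
\end{lem}

\begin{proof}
Let $p$ be a prime which does not divide $I$ and above which $A$ is unramified. Then $K$ contains a Sylow pro-$p$ subgroup of $\widehat\OO^1$. So for each $\pP\mid p$ it contains a Sylow pro-$p$ subgroup $U_\pP$ of the factor $SL_2(\OO_{k,\pP})$. Two distinct such subgroups generate this factor. Thus either $K$ contains the factor, or $K$ normalizes $U_\pP$, which is a condition of index $N\pP+1>p$. These conditions are independent for different $p$, so the primes for which the second case occurs have product at most $I$. Therefore
\[
P\le2\,d_k\,I^2\prod_{\pP\in\Ram_fA}(N\pP-1)^2 .
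\]
By \eqref{shimizu} we have $\chi^1\gg d_k^{3/2}I\prod(N\pP-1)$, which gives the first bound. The second follows, because $|S|$ is at most $n$ times the number of prime factors of $P$.

For $v\notin S$ the group $\Gamma$ normalizes $\OO_v^1$, so the reduced norms of its elements have even valuation above $v$. The reduced norm embeds $\Gamma/\Gamma^1$ in $k^\times/k^{\times2}$. Counting the square classes of $k$ and of $\ell$ with even valuations outside $S$, we find
\[
J\le2^{2n+2|S|}\,|\mathrm{Cl}_k|,\qquad N\le2^{n+|S|}\,|\mathrm{Cl}_\ell| .
\]
In bounded degree, a field of discriminant $d$ has class number $\ll d^{1/2+\eps}$. Also $d_\ell\le d_k\ll(\chi^1)^{2/3}$. This gives the bound on $N$, as well as $J\ll(\chi^1)^{1/2}$. Since $\chi^1=J\chi$, we get $\chi^1\ll\chi^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $v\notin S$ be a finite place, of norm $q$. The order $\OO_v$ is spanned by $\OO_v^1=K\cap G(\ell_v)$, so it is stable under the involution. As $v$ is odd and unramified in $k$, the lattice $L_v=V_v\cap\OO_v$ is unimodular, and $\Lambda^2L_v$ is the trace zero part of $\OO_v$. Counting points over the residue field gives
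\[
\nu(Y\cap\OO_v^1)=1\pm q^{-2},\qquad\nu(\OO_v^1)=\prod_{\pP\mid v}(1-N\pP^{-2}).
\]
Hence $\nu(R)\ll\nu(R_S)$ and $\nu(K_S)\ll\nu(K)$. By Proposition \ref{local} and Lemmas \ref{mass} and \ref{bad},
\[
\nu(R)\ll(\chi^1)^\eps\,\bigl(d_\ell^3/\chi^1\bigr)^{1/(3+\eps)}\le d_\ell\,(\chi^1)^{-1/3+2\eps},
\qquad\text{so}\qquad h_1\ll d_\ell^{-1/2}(\chi^1)^{2/3+2\eps}.
\]
By Remark \ref{normalize} the same bound holds for every $h_a$. Now \eqref{types} and Lemma \ref{bad} give
\[
h\ll J^{-1}N\,d_\ell^{-1/2}(\chi^1)^{2/3+2\eps}\ll J^{-1/3}\chi^{2/3}(\chi^1)^{3\eps}\ll\chi^{2/3+6\eps}.
\]
All constants are effective and $\eps$ is arbitrary, so the theorem follows. \qed

\section{The quotient surface for an arbitrary lattice}\label{s4}

\subsection{The fixed curve and the thin part}
Let $X_{\le r}\subset X$ be the image of the set of points which some $\gamma\ne1$ in $\Gamma$ moves by at most $r$ in each factor.

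\begin{lem}\label{tube}
There is an absolute constant $r_0>0$ such that, for all $r\ge r_0$,
\[
2\pi\area C\le\frac{\vol X_{\le r+r_0}}{\sinh^2(r_0/4)}+\frac{\vol X}{\sinh^2(r/4)} .
\]
\end{lem}

\begin{proof}
For a point $(\lambda w,w)$ on a mirror, let $d$ be the minimum of $\dist(\lambda w,\lambda'w)$ over the other mirrors $\Delta_{\lambda'}$. This defines a positive function on $C$. If $\lambda'$ attains the minimum, then $\lambda'\lambda^{-1}\in\Gamma$ moves the point by $d$ in each factor.

We first show that $d\ge r_0$ on at least half of $C$. By Remark \ref{normalize} we may work on the diagonal. The elements $\lambda\neq1$ defining mirrors are then hyperbolic, since mirrors are disjoint and $A$ is a division algebra. By the Margulis lemma there is an absolute $r_1>0$ such that those moving a given $w$ by less than $r_1$ generate a virtually nilpotent group. They therefore share an axis. So $\{d<r_1\}$ is a disjoint union of strips around geodesics. On each strip
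\[
\sinh(d/2)=\sinh(l/2)\cosh u,
\]
where $l$ is constant and $u$ is the distance to the axis. The area element is $\cosh u\,du\,dt$. If $\sinh(r_0/2)=\frac12\sinh(r_1/2)$, it follows that $\{d<r_0\}$ takes up at most half of the area of each strip, per unit length of its axis. This proves the claim.

In each disc $\HH\times\{w\}$, the open balls of radius $d/2$ around the points of the mirrors are disjoint. Hence, if $d\ge b$ on a subset $E\subset C$, the balls of radius $b/2$ around the points of $E$ fill a volume $4\pi\sinh^2(b/4)\area E$ in $X$. Apply this to $E=\{r_0\le d\le r\}$ with $b=r_0$, where the balls lie in $X_{\le r+r_0}$, and to $E=\{d>r\}$ with $b=r$.
\end{proof}

We use two known results on irreducible lattices in $PSL_2(\RR)^2$.
\begin{enumerate}
\item[(a)] Along a sequence of pairwise non-conjugate congruence lattices, possibly with torsion, $\vol X_{\le r}/\vol X\to0$ for every $r$ (Levit \cite{Le}; see also \cite{FHR}).
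\item[(b)] An ergodic invariant random subgroup of such a lattice, congruence or not, is almost surely trivial or almost surely of finite index. This is the Stuck--Zimmer conjecture for these lattices (Machado--Yifrach \cite{MY}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{all}]
Let $X_j$ be a sequence with $p_g(X_j)\to\infty$. We claim that the conclusion of (a) holds for it. Each $\Gamma_j$ lies in a maximal lattice $\Lambda_j$, which is a congruence group \cite{Bo}. Passing to subsequences, we may assume that the $\Lambda_j$ are pairwise non-conjugate, or all equal to one lattice $\Lambda$. In the first case (a) applies to the $\Lambda_j$, and its conclusion passes to subgroups of finite index.

In the second case, consider a weak limit of the uniform measures on the $\Lambda$-conjugates of $\Gamma_j$. A subgroup $H\subset\Lambda$ of finite index is finitely generated, so containing $H$ is an open and closed condition on subgroups. For large $j$ no conjugate of $\Gamma_j$ satisfies it. The limit thus gives no mass to subgroups of finite index, and by (b) it is concentrated on the trivial group. So each $\lambda\ne1$ fixes a proportion of $\Lambda/\Gamma_j$ tending to $0$. Only finitely many $\lambda$ move a point of a compact fundamental domain of $\Lambda$ by at most $r$, and the claim follows.

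Lemma \ref{tube} now gives $\limsup h/\chi\le2/\sinh^2(r/4)$ for all large $r$, so $h/\chi\to0$. By Proposition \ref{inv} we have $K_Z^2/\chi(\OO_Z)\to8$, and for $\chi$ large $Z$ is of general type with $p_g(Z)>0$. Finally, there are only finitely many arithmetic lattices of bounded covolume up to conjugacy \cite{Bo}, and each $X$ has finitely many automorphisms.
\end{proof}

For congruence groups (b) is not needed. If moreover the degree is given, Theorem \ref{main} bounds the geometric genus of the exceptions effectively.

\subsection{The minimal model of the quotient}

\begin{prop}\label{minimal}
Suppose that $g=p_g(X)$ and that $Z$ is of general type, with minimal model $Z_0$. Then $K_{Z_0}^2\le72/(g+8)$.
\end{prop}

\begin{proof}
Since $C^2=-2h$, the branch curve $B\subset Z$ satisfies $B^2=-4h$ and $K_ZB=6h$. The surface $X$ contains no curve of geometric genus $\le1$, so $BE\ge6$ for every rational curve $E\subset Z$. Put $\kappa=K_{Z_0}^2$. As $K_Z^2=8-h$, the map $Z\to Z_0$ consists of $\kappa+h-8$ blow-ups. At each centre, the image of $B$ has multiplicity at least $6$. The image $B_0\subset Z_0$ therefore satisfies
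\[
0\le K_{Z_0}B_0\le6(8-\kappa),\qquad B_0^2\ge32h-36(8-\kappa).
\]
The Hodge index theorem gives $\kappa B_0^2\le36(8-\kappa)^2$, whence $\kappa(h+9)\le72$.
\end{proof}

\section{Examples}\label{s5}

\subsection{Fixed curves of large genus}
The signs which separate the components below are an instance of Rohlfs' description of fixed loci by Galois cohomology \cite{Ro}.

Let $\OO'\subset A'$ be a maximal order and $\OO=\OO'\otimes\OO_k$. Let $\chi_0$ and $h_0$ be the normalized covolumes of $\OO^1$ and $\OO'^1$. By the Hurwitz bound, $h_0\ge1/84$. Let $T$ be a set of $t\ge1$ primes of $\ell$ which do not divide $2d_k$ and are unramified in $A'$. Put
\[
\tG_T=\{\gamma\in\OO^1:\ \gamma\equiv\pm1\bmod\cP\ \text{ and }\ \gamma\bar\gamma\equiv1\bmod\cP^2\ \text{ for all }\cP\in T\},
\]
where the sign may depend on $\cP$. This is a group, because elements congruent to $\pm1$ modulo $\cP$ commute modulo $\cP^2$. The congruence group $\Gamma_T=\tG_T/\pm1$ is stable under the involution. It is torsion-free, since the primes of $k$ above $T$ are odd and unramified over $\QQ$.

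\begin{prop}\label{large}
For $\Gamma=\Gamma_T$ the curve $C$ has at least $2^{t-1}$ components, and
\[
h^3/\chi^2\ge2^{t-3}\,h_0^3/\chi_0^2 .
\]
\end{prop}

\begin{proof}
Let $\cP\in T$ have norm $q$ and uniformizer $\varpi$. Modulo $\cP^2$, the group $\tG_T$ consists of the $2q^3$ elements $\pm(1+\varpi u)$ with $\Trd u=0$ and $\bar u=-u$. Since $|SL_2(\OO_k/\cP^2)|\le q^{12}$, we get
\[
\chi\le\chi_0\prod_{\cP\in T}q^9/2 .
\]
An element of $\tG_T$ stabilizes $\Delta_1$ if and only if $\bar\gamma=\pm\gamma$, and reduction modulo $\cP$ excludes the minus sign. So the stabilizer consists of the $\gamma\in\OO'^1$ congruent to $\pm1$ modulo each $\cP^2$. Its index in $\OO'^1$ is $\prod q^6(1-q^{-2})/2$.

For each $e\in\{\pm1\}^T$, strong approximation gives $\gamma_e\in\OO^1$ with $\bar\gamma_e\equiv e_\cP\gamma_e\bmod\cP^2$. Locally one can take $1$ or $\operatorname{diag}(\theta,\theta^{-1})$, where $\theta$ is a unit with $\bar\theta=-\theta$. Then $\gamma_e$ normalizes $\tG_T$, and $x_e=\gamma_e\bar\gamma_e^{-1}$ lies in $\tG_T$ and is congruent to $e_\cP$ modulo $\cP$. Thus $\Delta_{x_e}=\gamma_e\Delta_1$ is a mirror whose image in $X$ has the same area as that of $\Delta_1$. The action $x\mapsto\gamma x\bar\gamma^{-1}$ of $\tG_T$ is trivial modulo each $\cP$. So $e$ and $e'$ give the same component only if $e'=\pm e$. We obtain $2^{t-1}$ components, and
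\[
h\ge\tfrac12h_0\prod_{\cP\in T}q^6(1-q^{-2}).
\]
It remains to note that $4(1-q^{-2})^3\ge2$ for $q\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For (1), let $t\to\infty$ in Proposition \ref{large}.

For (2) we use the known device of amplifying a constant gain per prime in a class field tower. By \cite{HMR}, some totally real field $\ell_0$ has an infinite, totally real, unramified Galois extension in which infinitely many primes split completely. Let $\ell$ run through its finite subextensions, with $n\ge2$. Fix a prime number $d\equiv1\bmod8$ not dividing $d_{\ell_0}$, and put $k=\ell(\sqrt d)$. Let $A'$ be ramified at $n-1$ real places and, if parity requires it, at one prime above $2$. That prime splits in $k$, so $\OO$ is maximal, and \eqref{shimizu} gives $\chi_0\le M^n$ with $M$ independent of $\ell$.

Fix finitely many of the completely split primes of $\ell_0$, prime to $2d\,d_{\ell_0}$, and let $T$ be the set of primes of $\ell$ above them. The ratio $t/n$ does not depend on $\ell$. By taking enough primes we can therefore arrange $2^t\ge(2M^2)^n$ for all $\ell$. Then $h^3/\chi^2\ge168^{-3}\,2^n$, while $\chi\le M'^n$ for a constant $M'$. Since $h<\chi$, we have $\chi\to\infty$, and (2) follows.
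\end{proof}

\subsection{Shimura surfaces with $g=p_g(X)$}
We put the level at primes which ramify in $k/\ell$. In the table, $\qQ_p$ is the prime of $k$ above $p$ which is ramified over $\ell$. The condition $B(\mathfrak a)$ means ``upper triangular modulo $\mathfrak a$'', and $U(\qQ)$ means ``upper triangular modulo $\qQ$ with diagonal entries $\pm1$''. The last five columns are explained below.

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.35}\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$m$&$\ell$&$k$&$\zeta_k(-1)$&$\Ram_fA'$&level&$I$&$I'$&$\chi^1$&$h'$&$\mathcal A$\\ \hline
2&$\QQ$&$\QQ(\sqrt{33})$&$1$&$2,3$&$B(\qQ_{11})$&12&12&6&2&$\langle3\rangle$\\
7&$\QQ$&$\QQ(\sqrt{65})$&$8/3$&$2,13$&$U(\qQ_5)$&12&12&16&12&$\langle26\rangle$\\
8&$\QQ$&$\QQ(\sqrt{105})$&$6$&$2,7$&$U(\qQ_5)$&12&48&36&24&$\langle6,14\rangle$\\
3&$\QQ(\sqrt3)$&$\ell(\sqrt{9+4\sqrt3})$&$8/3$&$\sqrt3$&$B(\qQ_{11})$&12&12&4&2&$1$\\
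4&$\QQ(\sqrt5)$&$\QQ(\zeta_{20})^+$&$2/3$&$2$&$U(\qQ_5),B(\qQ_2)$&60&60&5&3&$1$\\
9&$\QQ(\sqrt5)$&$\QQ(\zeta_{15})^+$&$4/15$&$3$&$U(\qQ_5),B(\qQ_5^3)$&300&60&10&8&$1$\\
16&$\QQ(\sqrt5)$&$\ell(\sqrt{4+\sqrt5})$&$34/15$&$2$&$U(\qQ_{11})$&60&300&17&15&$1$\\ \hline
\end{tabular}
\end{center}

In the first three rows $2$ splits in $k$, and $A$ ramifies exactly at the two primes above it. In the other rows $A$ ramifies only at two real places.

\subsubsection*{The orders}
Let $\OO'\subset A'$ be maximal. The order $\OO'\otimes\OO_k$ is maximal except at the primes $\cP$ ramified in both $A'$ and $k$. There $\OO'_\cP=\OO_E\oplus\OO_E\Pi$, with $E/\ell_\cP$ unramified quadratic and $\Pi^2$ a uniformizer of $\ell_\cP$. We adjoin $\Pi/\varpi$, where $\varpi$ is a uniformizer of $k_\cP$. Its square is a unit, so we obtain a maximal order $\OO$, stable under the involution.

If such a prime $\cP$ lies above $2$, then $\bar\varpi/\varpi\equiv1$ modulo $\varpi$, so the involution is trivial on $\OO/\qQ_2\OO$. For $m=4$ and $m=16$ this ring is $M_2(\FF_4)$. The group $\OO'^1$ maps onto a subgroup of order $5$, which permutes the five lines of $\FF_4^2$ transitively.

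In two cases we replace $\OO$ by a neighbouring maximal order, again stable under the involution. For $m=16$ we take one of its five neighbours at $\qQ_2$. For $m=8$ we take the order $\left(\begin{smallmatrix}\OO_k&\qQ_3^{-1}\\ \qQ_3&\OO_k\end{smallmatrix}\right)$ at $\qQ_3$. After this change, $\OO^1\cap A'$ has index $5$, respectively $4$, in $\OO'^1$.

\subsubsection*{The groups}
Let $\tG\subset\OO^1$ be the subgroup given by the level conditions, of index $I$. At the odd level prime $\qQ$, the involution acts on matrices entry by entry and is trivial modulo $\qQ$. Hence $\tG$ is stable and contains no element with $\bar\gamma=-\gamma$. The stabilizer of $\Delta_1$ in $\tG$ is therefore $\tG\cap A'$, which has index $I'$ in $\OO'^1$. We put $\chi^1=I\,\chi(\OO^1)$ and $h'=I'\,h(\OO'^1)$. The values follow from \eqref{shimizu}, with $|\zeta_\ell(-1)|=\frac1{12},\frac16,\frac1{30}$ for $\ell=\QQ,\QQ(\sqrt3),\QQ(\sqrt5)$.

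In the last four rows let $\Gamma=\tG/\pm1$. In the first three, let $K_\qQ$ be the closure of $\tG$ in $SL_2(k_\qQ)$, and let $\Gamma$ consist of the classes of the $x\in A^+$ such that
\[
x\OO x^{-1}=\OO,\qquad x\in k_\qQ^\times K_\qQ,\qquad\Nrd x\in\mathcal A\subset k^\times/k^{\times2}.
\]
The generators of $\mathcal A$ are totally positive, are squares in $k_\qQ$, and have even valuation wherever $A$ is unramified. By the norm theorem and strong approximation they all occur as reduced norms in $\Gamma$. So $J=|\mathcal A|=2,2,4$ in these rows. In all rows $\Gamma$ is stable under the involution.

\begin{lem}
The seven groups $\Gamma$ are torsion-free.
\end{lem}

\begin{proof}
An element of odd prime order $p$ can exist only if $\cos(2\pi/p)\in k$. Modulo $\pm1$, the condition $U(\qQ_p)$ defines a pro-$p$ group, and $B(\qQ_{11})$ defines an extension of $\ZZ/5$ by a pro-$11$ group. This settles all cases except $m=4$ and $m=9$, where order $5$ must still be excluded. For $m=4$, the condition $B(\qQ_2)$ allows only the prime orders $2$ and $3$.

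For $m=9$, suppose that $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\tG$ has order $5$ and trace $t$. Then $t^2-4$ has valuation $2$ at $\qQ_5$ and is congruent to $(a-d)^2$ modulo $\qQ_5^3$. So it is a square in $k_{\qQ_5}$, and $k(\zeta_5)=\QQ(\zeta_{15})$ embeds in $k_{\qQ_5}$. This is impossible, because the residue field $\FF_5$ has no primitive cube root of unity.
\end{proof}

For the five abelian fields, $\zeta_k(-1)$ is a product of generalized Bernoulli numbers. For the two other fields it can be checked by hand, as follows. Put $L=\zeta_k(2)/\zeta_\ell(2)$.

For $m=3$ the relative discriminant has norm $33$, and the prime of norm $2$ is inert. Comparing Euler factors,
\[
\chi^1=\frac{396^{3/2}}{16\pi^4}\,L<5.06\cdot\frac35\,\zeta_\ell(2)<5,\qquad\text{as }\zeta_\ell(2)<1.57 .
\]
For $m=16$ the relative discriminant has norm $176$, the prime $2$ ramifies and $3$ is inert. So
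\[
\chi^1=\frac{880^{3/2}}{16\pi^4}\,L<16.75\cdot\frac{15}{16}\cdot\frac{80}{82}\,\zeta_\ell(2)<18,\qquad\text{as }\zeta_\ell(2)<1.17 .
\]
By Proposition \ref{inv}, $\chi^1$ is an integer and at least $h'+2$. Hence $\chi^1=4$ and $\chi^1=17$, as stated in the table.

\subsection{Proof of Theorem \ref{examples}}
In each row $\chi=\chi^1/J=m+1$ and $h\ge h'/J>\chi-4$. Since $\chi-h$ is even and positive, $h=\chi-2$. Thus $g=p_g(X)=m$, $p_g(Z)=0$ and $K_Z^2=9-m$. For $m\le8$, Proposition \ref{inv} shows that $Z$ is of general type.

Let $m=9$. Represent the elements of $\Gamma$ by matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a\equiv1\bmod\qQ_5$. The pair $(b\bmod\qQ_5,\ a\bar a\bmod\qQ_5^3)$ defines a surjective homomorphism $\Gamma\to(\ZZ/5)^2$ which is invariant under the involution. It kills every $\lambda$ with $\lambda\bar\lambda=1$, so it factors through $\pi_1(Z)$. A surface with $p_g=0$ and finite fundamental group which is not of general type is rational or elliptic. In the elliptic case its fundamental group is the orbifold fundamental group of the base \cite[Chapter II, Theorem 2.3]{FM}, hence a finite subgroup of $SO(3)$. No such group maps onto $(\ZZ/5)^2$, so $Z$ is of general type.

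Let $m=16$, and let $\widetilde X$ be the surface of principal level $\qQ_{11}$. The involution is trivial modulo $\qQ_{11}$, so $\sigma$ commutes with the action of $PSL_2(\FF_{11})$ on $\widetilde X$. This group therefore acts faithfully on $\widetilde Z=\widetilde X/\sigma$. Its unipotent subgroup has odd order and acts freely on $\widetilde X$. Hence it acts freely on $\widetilde Z$, with quotient $Z$. So $\chi(\OO_{\widetilde Z})=11$ and $p_g(\widetilde Z)=10$.

If $\widetilde Z$ were not of general type, it would have a canonical elliptic fibration, with base $\mathbb P^1$ since $q=0$. But the simple group $PSL_2(\FF_{11})$ acts non-trivially neither on $\mathbb P^1$ nor on a curve of genus $1$. So $\widetilde Z$ and $Z$ are of general type.

Minimal surfaces of general type with $p_g=0$ and $K^2\le2$ have algebraic fundamental group of order at most $9$, by results of Reid and Xiao (see \cite{BCP}). The minimal model of $Z$ therefore has $K^2\ge3$. Proposition \ref{minimal} gives $K^2\le72/24=3$. \qed

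\begin{rem}\label{correction}
For $m=2$, the surface $X^1$ is the surface with $p_g=5$ of \cite[Section 4.5]{DR}, whose fixed curve is stated there to have genus $5$. The torsion-free overgroup $\Gamma$ exists for any choice of the maximal order. It consists of the elements of the normalizer of $\Gamma^1$ with reduced norm in $\langle3\rangle$. So every involution of second kind on $X^1$ descends along the \'etale double cover $X^1\to X$. On $X$ we have $\chi=3$, which forces $h=1$. On $X^1$ this gives $h\le2$, and $h=2$ by parity. The fixed curve thus has genus $3$, and the quotient has $p_g=1$ and $K^2=14$.
\end{rem}

\end{document}
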